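\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{convention}{Conventions}
\newtheorem*{remark}{Remark}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\step}[1]{\par\vspace{3pt}\noindent\underline{\emph{Step #1}}.}

\begin{document}
\sloppy

\title{Source Dimension Four Suffices to Prescribe the Base Fields of a Multicast Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The set of field sizes $q$ for which a multicast network is linearly solvable over $\GF(q)$ contains all large prime powers and is closed under taking powers. We prove that \emph{every} set with these two properties arises from a multicast network of source dimension \emph{four}. In particular, four source symbols suffice for a network to be linearly solvable over $\GF(q)$ but not over $\GF(q')$ whenever $\GF(q)$ is not a subfield of $\GF(q')$. This answers a question of Sun, Li and Li, who obtained such networks for special pairs $(q,q')$. The number four is optimal: a multicast network of source dimension three that is linearly solvable over $\GF(2)$ is linearly solvable over every $\GF(q)$ with $q\equiv 0,1,2,4 \pmod 7$. Such exceptions are confined to small fields, as source dimension three suffices for every prescribed set whose least member is at least $2^{15}$.
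\end{abstract}

\section{Introduction}
In a (single-source) multicast network, a source generates $\omega$ data symbols from a base field and sends them, through an acyclic network of unit-capacity channels, to receivers that each demand all of them. The number $\omega$ is the \emph{source dimension}. The network is \emph{linearly solvable} over $\GF(q)$ if the demands can be met when every node transmits $\GF(q)$-linear combinations of the symbols it receives. We call the set of all such $q$ the \emph{spectrum} of the network.

Two restrictions on a spectrum are classical. It contains all sufficiently large prime powers \cite{LYC}, and indeed every prime power no smaller than the number of receivers \cite{Jaggi}. It also contains all powers of each of its members, since a solution over a field is a solution over every extension. We call a set of prime powers with these two properties \emph{admissible}. Its least member is denoted by $q_{min}$, and the largest prime power outside it by $q^*_{max}$ (which is $1$ if there is none).

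For $\omega=2$, linear solvability is a graph coloring problem \cite{Lehman,Fragouli}, and the spectrum consists of all $q\geq q_{min}$. Sun, Yin, Li and Long \cite{SYLL} found the first networks with $q_{min}<q^*_{max}$, including two with $\omega=3$ and $(q_{min},q^*_{max})=(7,8)$ and $(16,17)$. They asked whether solvability over $\GF(2)$, over $\GF(3)$, or over both, implies solvability over all larger fields. The preprint \cite{Ambadi} asserts that this is so for $\GF(2)$.

The work closest to ours is that of Sun, Li and Li \cite{SLL}. They introduced five-layer networks $\N_{\omega,\mathbf d}$ with parameters $\omega$ and $\mathbf d=(d_1,\dots,d_\omega)$, and proved that $q$ is in the spectrum of $\N_{\omega,\mathbf d}$ exactly when some divisor $d$ of $q-1$ satisfies
\[
\frac{q-1}{d}>\left\lceil\frac{d_1}{d}\right\rceil+\cdots+\left\lceil\frac{d_\omega}{d}\right\rceil-\omega+1 .
\]
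From this formula they obtained networks solvable over $\GF(q)$ but not over a larger $\GF(q')$ for the pairs that satisfy a condition on multiplicative subgroups, with $\omega$ chosen according to the pair. These pairs include $(2^{2k},2^{2k+1})$ for $k\geq2$, and infinitely many pairs with any two distinct characteristics. They also showed that their class contains no example in which the two fields have the same odd characteristic, and asked whether any multicast network does. The class was studied further for vector codes in \cite{Vector}, and a geometric view of multicast solvability is developed in \cite{Anderson}. For networks with general demands, arbitrary polynomial equations can be imposed on a linear solution \cite{DFZ08}, but that construction does not give multicast networks.

In this paper we determine all spectra of multicast networks, together with the least source dimension that realizes them all.

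\begin{itemize}
\item In Sec.~\ref{Sec:Networks}, we attach to an admissible set $\Q$ a class of networks that are solvable over $\GF(q)$ for all $q\in\Q$. If they are all solvable over a further field, then a projective space over that field contains a labeled point configuration, which we call a \emph{simulation}.
\item In Sec.~\ref{Sec:Criterion}, we show that if some label of a planar simulation is carried by a single point, then the size of the field lies in $\Q$.
\item In Sec.~\ref{Sec:Four}, a counting argument yields the main result, Theorem~\ref{thm:main}: \emph{for each $\omega\geq4$, the spectra of multicast networks of source dimension $\omega$ are exactly the admissible sets}. This answers the above questions of \cite{SLL} and \cite{SYLL}, and refutes the assertion of \cite{Ambadi}.
\item In Sec.~\ref{Sec:Three}, we show that the same statement is false for $\omega=3$ (Theorem~\ref{thm:klein}). Nevertheless, $\omega=3$ realizes every admissible set with $q^*_{max}<q_{min}^2$ or with $q_{min}\geq2^{15}$ (Theorem~\ref{thm:three}).
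\end{itemize}

Thus, once four symbols are multicast, field inclusion is the only relation between two base fields under which linear solvability always passes from one to the other.

\section{A Class of Labeled Multicast Networks}
\label{Sec:Networks}

\begin{convention}
A \emph{multicast network} of source dimension $\omega$ is a finite directed acyclic multigraph with a unique source, of out-degree $\omega$, and a set of receivers, each reached from the source by $\omega$ edge-disjoint paths. A (scalar) \emph{linear solution} over a field $F$ assigns a coding vector in $F^\omega$ to every edge so that the vectors leaving the source form a basis, a vector leaving any other node is in the span of those entering it, and the vectors entering each receiver span $F^\omega$.

Throughout, $F$ is a finite field. \emph{Points} and \emph{lines} of a vector space are its subspaces of dimensions $1$ and $2$, so $x+y$ is the line through distinct points $x$ and $y$. The set of points of $\GF(q)^n$ is $\PG(n-1,q)$. Ring homomorphisms preserve $1$.
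\end{convention}

Fix a nonempty set $\Q$ of prime powers with least member $q_{min}$. In order to handle all of its fields at once, put
\[
R=\prod_{q\in\Q}\GF(q),\qquad \Pi_n=\prod_{q\in\Q}\PG(n-1,q).
\]
The elements of $\Pi_n$ are called \emph{labels}. Labels $A_1,\dots,A_r$ are \emph{independent} if they are linearly independent in \emph{every} component. In that case $\langle A_1,\dots,A_r\rangle$ denotes the set of labels that lie in their span in every component; it is a copy of $\Pi_r$. For $r=2$ it is called a \emph{label line}. Two label lines are \emph{distant} if they differ in every component.

Labels can be chosen one component at a time, and we use this freely. For instance, independent labels extend to $n$ independent labels, and two distant label lines contain between them three independent labels. One label, or two independent labels, on a label line can be extended to $q_{min}+1\geq3$ pairwise independent labels on it. Moreover, for $r\geq2$,
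\begin{equation}
\label{eqn:span}
\text{each } C\in\langle A_1,\dots,A_r\rangle \text{ lies in } \langle D,A_r\rangle \text{ for some } D\in\langle A_1,\dots,A_{r-1}\rangle .
\end{equation}

Given $\omega\geq3$, define \emph{terms} recursively. There are $\omega$ \emph{initial} terms, and the label of the $i$th is the element of $\Pi_\omega$ given by the $i$th unit vector in every component. If terms $\sigma,\tau$ have independent labels $A,B$, and $C\in\langle A,B\rangle$, then the triple $(\sigma,\tau,C)$ is a term with label $C$ and \emph{parents} $\sigma,\tau$. By (\ref{eqn:span}) and induction, every element of $\Pi_\omega$ is the label of some term. A set of terms is \emph{closed} if it contains the initial terms and the parents of all its members. The following construction is in the spirit of the matroidal networks of \cite{DFZ07}. Its essential feature is that one label may be carried by many terms.

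\begin{algorithm}
\label{alg:network}
Given a finite closed set $U$ of terms, construct a network $\N_U$ as follows.

\step{1} Create a source, and a node $u_\tau$ for each $\tau\in U$. Add an edge from the source to $u_\tau$ for each initial term $\tau$.

\step{2} For each non-initial $\rho=(\sigma,\tau,C)\in U$, create a node $v_\rho$ with incoming edges from $u_\sigma$ and $u_\tau$, and with one outgoing edge, to $u_\rho$.

\step{3} For each set of $\omega$ terms in $U$ with independent labels, create a receiver with an incoming edge from each of the corresponding nodes $u_\tau$. \hfill$\blacksquare$
\end{algorithm}

For $q\in\Q$, place on all edges at $u_\tau$ a nonzero vector that represents the $q$-component of the label of $\tau$. This is a linear solution over $\GF(q)$. Hence $\N_U$ is a multicast network of source dimension $\omega$ whose spectrum contains $\Q$. The next notion describes what happens when a further field cannot be excluded by enlarging $U$.

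\begin{definition}
\label{def:simulation}
A \emph{simulation of dimension $n$ over $F$} assigns to every $A\in\Pi_n$ a nonempty set $S_A$ of points in an $n$-dimensional $F$-vector space $V$, so that the following hold.
\begin{enumerate}[(S1)]
\item If $A_1,\dots,A_r$ are independent and $x_i\in S_{A_i}$, then $x_1,\dots,x_r$ are linearly independent.
\item If $A,B$ are independent, $x\in S_A$ and $y\in S_B$, then the line $x+y$ contains a point of $S_C$ for every $C\in\langle A,B\rangle$.
\end{enumerate}
The sets $S_A$ are called \emph{classes}.
\end{definition}

\begin{lemma}
\label{lemma:compact}
If $\N_U$ is linearly solvable over $F$ for every finite closed $U$, then there is a simulation of dimension $\omega$ over $F$.
\begin{proof}
Consider maps $\tau\mapsto f_\tau$ from the set of all terms to $F^\omega$, and two kinds of constraints on them: the vector of a non-initial term is in the span of the vectors of its parents, and the vectors of any $\omega$ terms with independent labels form a basis. Any finitely many constraints involve only terms in some finite closed $U$. They are satisfied by taking a linear solution of $\N_U$ and letting $f_\tau$ be the coding vector that enters $u_\tau$. Since $F^\omega$ is finite, Tychonoff's theorem gives a map that satisfies all the constraints.

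Independent labels extend to $\omega$ independent labels, and every label belongs to a term. Hence terms with independent labels have independent vectors, and in particular no $f_\tau$ is zero. Let $S_A$ consist of the points spanned by the $f_\tau$ with $\tau$ labeled $A$. Then (S1) holds, and the terms $(\sigma,\tau,C)$ give (S2).
\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:reduction}
Let $\Q$ be admissible. Suppose that there is a ring homomorphism $R\to F$ for every finite field $F$ over which a simulation of dimension $\omega$ exists. Then some $\N_U$ has spectrum $\Q$.
\begin{proof}
Let $q'\notin\Q$ be a power of a prime $p$. For each $q\in\Q$, the equation
\[
(a^{q'}-a)\,c+p\,d=1
\]
has a solution $a,c,d\in\GF(q)$. This is clear if $p\neq0$ in $\GF(q)$. Otherwise some $a\in\GF(q)$ has $a^{q'}\neq a$, because $q'$ is not a power of $q$. Thus the equation has a solution in $R$. It has none in $\GF(q')$, so there is no homomorphism $R\to\GF(q')$. By the hypothesis and Lemma~\ref{lemma:compact}, some $\N_{U(q')}$ is not solvable over $\GF(q')$.

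Let $U$ be a finite closed set that contains $U(q')$ for each of the finitely many $q'\notin\Q$. A solution of $\N_U$ restricts to a solution of every $\N_{U(q')}$, so the spectrum of $\N_U$ is $\Q$.
\end{proof}
\end{proposition}

There are two ways to lower the dimension of a simulation.

\begin{lemma}
\label{lemma:minor}
Consider a simulation of dimension $n$ in $V$.
\begin{enumerate}[a)]
\item (Restriction) Let $A_1,\dots,A_r$ be independent, $x_i\in S_{A_i}$, and $W=x_1+\cdots+x_r$. Assigning to each $C\in\langle A_1,\dots,A_r\rangle$ the points of $S_C$ that lie in $W$ gives a simulation of dimension $r$ in $W$.
\item (Projection) Let $n=4$ and $x\in S_A$. Identify the label lines through $A$ with $\Pi_3$ by taking quotients in each component. The set
\[
\bar S_\ell=\{(x+y)/x: y\in S_B\},\qquad \ell=\langle A,B\rangle,
\]
does not depend on the choice of $B$, and these sets form a simulation of dimension $3$ in $V/x$.
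\end{enumerate}
\begin{proof}
In a), the classes are nonempty by (\ref{eqn:span}), (S2) and induction on $r$, and both axioms are inherited. In b), if $\langle A,B\rangle=\langle A,B'\rangle$ and $y\in S_B$, then $x+y$ contains a point of $S_{B'}$, which differs from $x$. So $\bar S_\ell$ is well defined. The label lines $\langle A,B_i\rangle$ are independent in $\Pi_3$ exactly when $A,B_1,\dots,B_r$ are independent, which gives (S1). Every element in the span of independent $\langle A,B_1\rangle$ and $\langle A,B_2\rangle$ has the form $\langle A,C\rangle$ with $C\in\langle B_1,B_2\rangle$, which gives (S2).
\end{proof}
\end{lemma}

\section{A Singleton Criterion}
\label{Sec:Criterion}

In a simulation, a \emph{transversal} of a label line $\ell$ is a line that meets $S_A$ for every $A\in\ell$. Let $L_\ell$ be the set of transversals of $\ell$. The axioms have two immediate consequences.
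\begin{enumerate}[(T1)]
\item For independent $A,B\in\ell$, we have $L_\ell=\{x+y: x\in S_A,\ y\in S_B\}$.
\item Distant label lines have no common transversal.
\end{enumerate}
Call $\ell$ \emph{thin} if it has only one transversal. By (T1), that transversal then contains $S_A$ for every $A\in\ell$.

\begin{lemma}
\label{lemma:thin}
Let $x\in S_A$.
\begin{enumerate}[a)]
\item If $A\in\ell$, and $x$ lies either on exactly one transversal of $\ell$ or on all of them, then $\ell$ is thin.
\item If $A$ lies on two distant thin label lines, then $S_A=\{x\}$.
\end{enumerate}
\begin{proof}
For a), choose $B,C\in\ell$ with $A,B,C$ pairwise independent. If only one transversal passes through $x$, then by (T1) it contains $S_B$ and $S_C$, and so it is the only transversal. If all transversals pass through $x$, fix $z\in S_C$. Every $y\in S_B$ has $x+y=y+z=x+z$, and every transversal has the form $x+y$. For b), $S_A$ is contained in two lines, which are distinct by (T2).
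\end{proof}
\end{lemma}

The classes along a label line generalize a dual net. The next proof extends the familiar fact that the components of a dual $3$-net on three concurrent lines are cosets of an additive subgroup (see, e.g., \cite{BKM} for nets embedded in a plane).

\begin{theorem}
\label{thm:singleton}
If a simulation of dimension $3$ over $F$ has a class with exactly one point, then there is a ring homomorphism $R\to F$.
\begin{proof}
Let $S_A=\{x\}$. In every component, choose affine coordinates in which $A$ is the point at infinity of the vertical lines. For $a,c,s\in R$ we then have the affine label $(a,c)$, and the label $[s]$ at infinity with slope $s$. Each is independent of $A$, so its class avoids $x$.

By Lemma~\ref{lemma:thin}, all label lines through $A$ are thin. Let $b_a$ be the transversal of $\langle A,(a,0)\rangle$, and $b_\infty$ that of $\langle A,[0]\rangle$. These lines pass through $x$. By (T2), $b_0\neq b_1$ and $b_a\neq b_\infty$ for all $a$. We can therefore choose affine coordinates $(X,Y)$ over $F$ in which $b_\infty$ is the line at infinity and $b_a$ has an equation $X=\phi(a)$, with $\phi(0)=0$ and $\phi(1)=1$. We shall show that $\phi$ is a homomorphism.

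Let $O_{a,c}\subseteq F$ be the set of $Y$-coordinates of the points of $S_{(a,c)}\subseteq b_a$, and write $O_t=O_{0,t}$. Let $M_s\subseteq F$ be the set of slopes of the points of $S_{[s]}\subseteq b_\infty$. The labels $[s]$, $(0,t)$ and $(a,as+t)$ lie on a label line. The first is independent of each of the others, and the last two are independent when $a=1$. Hence (S2) gives, for all $a,s,t\in R$,
\begin{equation}
\label{eqn:inclusions}
O_t+\phi(a)M_s\subseteq O_{a,as+t},\qquad
O_{a,as+t}-\phi(a)M_s\subseteq O_t,\qquad
O_{1,s+t}-O_t\subseteq M_s .
\end{equation}
Consequently
\[
O_t+\phi(a)(M_s-M_s)\subseteq O_t,\qquad M_s+(O_t-O_t)\subseteq M_s .
\]
Taking $a=1$, we see that the difference sets $M_s-M_s$ and $O_t-O_t$ all equal one set $H$. It is symmetric and satisfies $H+H\subseteq H$. So $H$ is an additive subgroup, every $M_s$ and every $O_t$ is a coset of $H$, and $\phi(a)H\subseteq H$. The subring $F_0$ of $F$ generated by $\phi(R)$ is a field, and $F/H$ is thus a vector space over $F_0$.

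Put $\mu(s)=M_s-M_0\in F/H$. Apply the first inclusion in (\ref{eqn:inclusions}), and then the second with $(s,t)$ replaced by $(0,as+t)$. In $F/H$ this gives
\[
\phi(a)\mu(s)=O_{as+t}-O_t .
\]
The case $a=1$ reads $\mu(s)=O_{s+t}-O_t$. It follows that $\mu$ is additive and that $\phi(a)\mu(s)=\mu(as)$. Therefore
\[
\phi(a+a')\mu(1)=(\phi(a)+\phi(a'))\mu(1),\qquad \phi(aa')\mu(1)=\phi(a)\phi(a')\mu(1).
\]
Finally, $[0]$ and $[1]$ are independent, so $M_0$ and $M_1$ are disjoint and $\mu(1)\neq0$. Hence $\phi$ is a ring homomorphism.
\end{proof}
\end{theorem}

\section{Networks of Source Dimension Four with Prescribed Spectrum}
\label{Sec:Four}

In a simulation of dimension $3$, write $m_A=|S_A|$, and let $n_A(b)$ be the number of points of $S_A$ on a line $b$. By (T1),
\begin{equation}
\label{eqn:pairs}
\sum_{b\in L_\ell}n_A(b)n_B(b)=m_Am_B\qquad\text{for independent } A,B\in\ell .
\end{equation}
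For $A\in\ell$, define
\[
\epsilon(A,\ell)=\sum_{b\in L_\ell}\frac{n_A(b)(n_A(b)-1)}{m_A^2}.
\]
This is the proportion of ordered pairs in $S_A\times S_A$ whose members are distinct and span a transversal of $\ell$. Two distinct points span only one line, so (T2) gives
\begin{equation}
\label{eqn:point}
\sum_i\epsilon(A,\ell_i)<1\qquad\text{for pairwise distant label lines $\ell_i$ through $A$.}
\end{equation}

\begin{lemma}
\label{lemma:count}
In every simulation of dimension $3$, there are independent labels $B,C$ and a line that contains exactly one point of $S_B$ and exactly one point of $S_C$.
\begin{proof}
Suppose not. We first claim that
\begin{equation}
\label{eqn:line}
\epsilon(A,\ell)+\epsilon(B,\ell)+\epsilon(C,\ell)\geq1\qquad\text{for pairwise independent } A,B,C\in\ell .
\end{equation}
Assume $m_A\leq m_B,m_C$. Fix $b\in L_\ell$, and for $D\in\{A,B,C\}$ put $\nu_D=n_D(b)/m_D$ and $w_D=n_D(b)(n_D(b)-1)/m_D^2$. At least two of the numbers $n_D(b)$ are at least $2$, and $w_D\geq\nu_D^2/2$ for those $D$. If $n_B(b),n_C(b)\geq2$, then $\nu_B\nu_C\leq w_B+w_C$. If $n_C(b)=1$, then $\nu_C\leq\nu_A$, and so $\nu_B\nu_C\leq\nu_B\nu_A\leq w_B+w_A$. The case $n_B(b)=1$ is symmetric. Thus $\nu_B\nu_C\leq w_A+w_B+w_C$ in all cases. Summing over $b$ and using (\ref{eqn:pairs}) proves (\ref{eqn:line}).

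We now compare (\ref{eqn:point}) and (\ref{eqn:line}) on a finite configuration of labels. For even $q$, the plane $\PG(2,q)$ contains the Fano configuration. For odd $q$, it contains a Pappus configuration: take the points $(a,1)$, $(a,-1)$, $(a/2,0)$ with $a\in\{-1,0,1\}$, the three horizontal triples, and the six triples $\{(a,1),(a',-1),((a+a')/2,0)\}$ with $a\neq a'$. In both configurations, each point belongs to three triples, which span distinct lines. Their incidence graphs are $3$-regular and bipartite, so each has a proper edge coloring with three colors.

Form a bipartite graph with the $63$ pairs (Fano point, Pappus point) on one side and the $63$ pairs (Fano triple, Pappus triple) on the other. Join two pairs if they are joined in both coordinates by edges of the same color. Every vertex has three neighbors, and any two of these differ in both coordinates. Read the first coordinate in the components with $q$ even, and the second in those with $q$ odd. Each vertex on the first side then gives a label, whose neighbors give three pairwise distant label lines through it. Each vertex on the second side gives a label line, whose neighbors give three pairwise independent labels on it. The sum of $\epsilon$ over all edges is less than $63$ by (\ref{eqn:point}) and at least $63$ by (\ref{eqn:line}), a contradiction.
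\end{proof}
\end{lemma}

The fourth dimension allows us to apply Lemma~\ref{lemma:count} after a projection, where it produces thin lines.

\begin{theorem}
\label{thm:main}
Let $\omega\geq4$. A set $\Q$ of prime powers is the spectrum of a multicast network of source dimension $\omega$ if and only if it is admissible.
\begin{proof}
Necessity was noted in the introduction. For sufficiency, by Proposition~\ref{prop:reduction} it is enough to derive a homomorphism $R\to F$ from a simulation of dimension $\omega$ over $F$. By restriction, we may assume that the dimension is $4$.

Choose a label $A$ and a point $x\in S_A$, and apply Lemma~\ref{lemma:count} to the projection from $x$. We obtain distant label lines $\ell_i=\langle A,B_i\rangle$, $i=1,2$, and a line $W/x$ of $V/x$ that contains exactly one point of each $\bar S_{\ell_i}$. Write that point as $(x+y_i)/x$ with $y_i\in S_{B_i}$. Then $A,B_1,B_2$ are independent and $W=x+y_1+y_2$.

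Now restrict the simulation of dimension $4$ to $W$. In the restriction, a transversal of $\ell_i$ through $x$ has the form $x+y$, where $y\in S_{B_i}$ lies in $W$. It therefore equals $x+y_i$. By Lemma~\ref{lemma:thin}, both $\ell_1$ and $\ell_2$ are thin in the restriction, and the class of $A$ there is $\{x\}$. Theorem~\ref{thm:singleton} gives the homomorphism.
\end{proof}
\end{theorem}

\begin{corollary}
\label{cor:pairs}
Let $q,q'$ be prime powers. There is a multicast network of source dimension $4$ that is linearly solvable over $\GF(q)$ but not over $\GF(q')$ if and only if $q'$ is not a power of $q$. If moreover $q<q'$, the network can be chosen with $q_{min}=q$ and $q^*_{max}=q'$.
\begin{proof}
Apply Theorem~\ref{thm:main} to the set consisting of the powers of $q$ and all prime powers larger than $q'$.
\end{proof}
\end{corollary}

The pairs $(p^k,p^{k'})$ with $p$ odd, $k<k'$ and $k\nmid k'$ answer the question of \cite{SLL} affirmatively. Theorem~\ref{thm:main} also gives, for each prime $p$, a network of source dimension $4$ that is solvable over every finite field except $\GF(p)$. With $p=5$, this answers the questions of \cite{SYLL} on $\GF(2)$ and $\GF(3)$ negatively.

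\begin{remark}
Lemma~\ref{lemma:compact} uses compactness, and we claim no bound on the number of nodes. A network with a given admissible spectrum can nevertheless be found by enumerating the networks of source dimension $4$, since the bound of \cite{Jaggi} makes the spectrum of each one computable. \hfill$\blacksquare$
\end{remark}

\section{Networks of Source Dimension Three}
\label{Sec:Three}

Theorem~\ref{thm:main} fails for $\omega=3$. The obstruction is Klein's classical configuration of $21$ points \cite{Klein}, which can be partitioned so as to simulate the Fano plane.

\begin{lemma}
\label{lemma:klein}
Let $\Q=\{2\}$. If $F$ has odd characteristic and contains a root of $\theta^2+\theta+2=0$, then there is a simulation of dimension $3$ over $F$.
\begin{proof}
See Part~A of the Appendix.
\end{proof}
\end{lemma}

\begin{theorem}
\label{thm:klein}
A multicast network of source dimension $3$ that is linearly solvable over $\GF(2)$ is linearly solvable over $\GF(q)$ for every $q\equiv0,1,2,4\pmod 7$.
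\begin{proof}
Even $q$ is covered by field extension, so let $q$ be odd and $F=\GF(q)$. By quadratic reciprocity, the congruence implies that the discriminant $-7$ of $\theta^2+\theta+2$ is a square in $F$. Take the simulation of Lemma~\ref{lemma:klein}, whose labels are the nonzero vectors of $\GF(2)^3$.

Let $(f_e)$ be a linear solution over $\GF(2)$. In topological order, choose $f'_e\in F^3$ to be zero if $f_e=0$, and to span a point of $S_{f_e}$ otherwise. Suppose that $f_e\neq0$ and that $e$ does not leave the source. Then $f_e$ is in the span of some independent vectors $f_d$ that enter the tail of $e$. By Lemma~\ref{lemma:minor}a), we can take $f'_e$ in the span of the corresponding vectors $f'_d$. By (S1), the new vectors have rank $3$ at the source and at each receiver, so they form a linear solution over $F$.
\end{proof}
\end{theorem}

In particular, the admissible set of all prime powers other than $7$ is not a spectrum for $\omega=3$. Neither is it one for $\omega\leq2$, where solvability is monotone in $q$. So the bound $\omega\geq4$ in Theorem~\ref{thm:main} is optimal. On the other hand, there is no analogue of Lemma~\ref{lemma:klein} for large fields.

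\begin{lemma}
\label{lemma:large}
If $q_{min}\geq2^{15}$ and there is a simulation of dimension $3$ over $F$, then there is a ring homomorphism $R\to F$.
\begin{proof}
See Part~B of the Appendix.
\end{proof}
\end{lemma}

\begin{theorem}
\label{thm:three}
Every admissible set $\Q$ with $q^*_{max}<q_{min}^2$ or with $q_{min}\geq2^{15}$ is the spectrum of a multicast network of source dimension $3$.
\begin{proof}
The second case follows from Lemma~\ref{lemma:large} and Proposition~\ref{prop:reduction}. In the first case, write $k=q_{min}$ and consider a simulation of dimension $3$ over $F$. We need a homomorphism $R\to F$. If $|F|\in\Q$, a coordinate projection is one, so assume $|F|<k^2$.

Fix $x\in S_A$ and $k+1$ pairwise distant label lines through $A$. Suppose that one of them, $\ell$, is not thin. By Lemma~\ref{lemma:thin}, it has a transversal that misses $x$. Choose $B_1,\dots,B_k\in\ell$ with $A,B_1,\dots,B_k$ pairwise independent. That transversal contains distinct points $y_i\in S_{B_i}$, and the lines $x+y_i$ are $k$ distinct transversals of $\ell$ through $x$.

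If $k$ of the chosen label lines were not thin, then (T2) would give at least $k^2+1$ lines through $x$, whereas there are only $|F|+1$. Hence at least two are thin. Lemma~\ref{lemma:thin} and Theorem~\ref{thm:singleton} now give the homomorphism, and Proposition~\ref{prop:reduction} applies.
\end{proof}
\end{theorem}

Thus, for $q<q'$, source dimension $3$ suffices in Corollary~\ref{cor:pairs} whenever $q'<q^2$ or $q\geq2^{15}$. This covers the pair $(9,27)$, as well as the pairs $(2^{2k},2^{2k+1})$ of \cite{SLL}. The constant $2^{15}$ has not been optimized, and the following remains open.

\vspace{3pt}
\noindent\textbf{Problem}. Is Theorem~\ref{thm:klein} the only restriction, beyond admissibility, on the spectrum of a multicast network of source dimension $3$?

\section{Summary}
The spectra of multicast networks are exactly the cofinite sets of prime powers that are closed under taking powers, and four is the least source dimension that realizes all of them. The proof turns solvability over an unwanted field into a finite labeled point configuration, and extracts a ring homomorphism from it by counting pairs of points with the same label. In source dimension three, the Klein configuration forces further implications from $\GF(2)$, while every admissible set without small members is still realized.

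\appendices
\section*{Appendix. Deferred Proofs}

\subsection*{A. Proof of Lemma \ref{lemma:klein}}
Since the characteristic is odd, $\theta\notin\{0,1,-1\}$. In homogeneous coordinates $(X,Y,Z)$, put
\begin{gather*}
C_0=\{(1,0,0),(0,1,0),(0,0,1)\},\\
C_1^+=\{(0,1,-1),(\theta,1,1),(-\theta,1,1)\},\qquad
C_1^-=\{(0,1,1),(\theta,1,-1),(-\theta,1,-1)\}.
\end{gather*}
Obtain $C_2^\pm$ and $C_3^\pm$ from $C_1^\pm$ by shifting the coordinates cyclically one and two places to the right. The $21$ points are distinct. Give $C_0$ the label $(1,1,1)\in\GF(2)^3$, give $C_i^-$ the $i$th unit vector, and give $C_i^+$ the sum of these two labels. The label lines are then the triples $\{C_0,C_i^+,C_i^-\}$, and the triples $\{C_1^\pm,C_2^\pm,C_3^\pm\}$ with an even number of minus signs.

Negating the $i$th coordinate fixes $C_0$ and $C_i^\pm$, and exchanges $C_j^+$ with $C_j^-$ for $j\neq i$. In view of these symmetries and the cyclic shifts, (S2) needs to be checked on only two label lines.

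For $\{C_0,C_1^+,C_1^-\}$, the following table lists seven lines, where $\sigma=\pm1$, and points on them.
\[
\begin{array}{c|c|c|c}
\text{line} & C_0 & C_1^+ & C_1^-\\ \hline
X=0 & (0,1,0),\ (0,0,1) & (0,1,-1) & (0,1,1)\\
Y=Z & (1,0,0) & (\pm\theta,1,1) & (0,1,1)\\
Y=-Z & (1,0,0) & (0,1,-1) & (\pm\theta,1,-1)\\
X=\sigma\theta Y & (0,0,1) & (\sigma\theta,1,1) & (\sigma\theta,1,-1)\\
X=\sigma\theta Z & (0,1,0) & (\sigma\theta,1,1) & (-\sigma\theta,1,-1)
\end{array}
\]
Each line meets all three classes, and any two points from different classes lie on one of the lines.

For $\{C_1^+,C_2^+,C_3^+\}$, let $a_k$ be the point of $C_k^+$ with a zero coordinate. Let $b_k$ and $c_k$ be the vectors with $k$th coordinate $\theta$ and $-\theta$, respectively, and with the other coordinates $1$. For $\{i,j,k\}=\{1,2,3\}$, both $b_i-b_j$ and $c_i-c_j$ represent $a_k$, and $b_i+b_j=(1+\theta)c_k$ because $\theta^2+\theta+2=0$. So the seven sets
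\[
\{a_1,a_2,a_3\},\qquad \{a_k,c_i,c_j\},\qquad \{a_k,c_k,b_i,b_j\}
\]
are collinear. Again each meets all three classes, and together they cover all pairs from different classes. This proves (S2).

Since the classes are disjoint, (S1) can fail only if some line meets three classes with independent labels. By (S2), such a line meets all seven classes. In particular it meets $C_0$ and $C_1^+$, so it appears in the table. But $X=\pm\theta Y$ misses $C_3^+=\{(1,-1,0),(1,1,\pm\theta)\}$, and the other five lines miss $C_2^+=\{(-1,0,1),(1,\pm\theta,1)\}$. Hence (S1) holds. \hfill$\blacksquare$

\subsection*{B. Proof of Lemma \ref{lemma:large}}
The components of a net in a plane belong to a pencil of curves (see \cite{FY}), and this forces a constant cross-ratio \cite{KNP}. By (\ref{eqn:point}), most label lines in a simulation are close to nets. We prove an approximate form of the pencil property, and then recover a homomorphism by a majority argument in the style of \cite{BLR}.

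Let $V=F^3$, $\mathbb K=F(X,Y,Z)$, $\delta=1/180$ and $\kappa=2\sqrt\delta+2\delta$. Then
\begin{equation}
\label{eqn:constants}
6\kappa<0.97<(1-2\delta)^2 .
\end{equation}
Fix a representative vector for every point of $V$, and regard it as a linear form in $X,Y,Z$. Let $g_A$ be the product of the forms of the points in $S_A$. It has degree $m_A$, and its zeros in the dual plane over the algebraic closure $\bar F$ are the lines that meet $S_A$. By (S1), the forms of two independent labels are coprime, and the forms of three independent labels have no common zero. In either case they are a regular sequence in any order. So in a relation $\sum h_Ag_A=0$ among them, each $h_A$ lies in the ideal generated by the other forms. We record the consequence:
\begin{itemize}
\item[$(*)$] A nontrivial polynomial relation $\sum h_Ag_A=0$ among independent labels has a coefficient of degree at least the smallest of their class sizes.
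\end{itemize}

Call a set of at least three pairwise independent labels on a label line $\ell$ a \emph{block}. It is \emph{good} if $\epsilon(A,\ell)\leq\delta$ for all its members $A$. By (T1), this property depends only on the classes of its members.

\step{1} \emph{Let $\{A,B,C\}$ be a good block with $m_A\leq m_B\leq m_C$. Then $m_A\geq(1-2\delta)m_C$, and}
\begin{equation}
\label{eqn:relation}
h_Ag_A+h_Bg_B+h_Cg_C=0
\end{equation}
\emph{for some nonzero forms $h_A,h_B,h_C$ over $F$ of degree at most $\kappa m_C$.}

All sums below run over $b\in L_\ell$. For $D\in\{B,C\}$, (\ref{eqn:pairs}) and $n_A(b)\geq1$ give
\[
\sum n_D(b)^2\leq\delta m_D^2+\sum n_D(b)\leq\delta m_D^2+m_Am_D .
\]
Apply the Cauchy--Schwarz inequality to (\ref{eqn:pairs}) for $B$ and $C$. It yields $1\leq(\delta+1)(\delta+m_A/m_C)$, and so $m_A/m_C\geq1-2\delta$.

The curves $g_A=0$ and $g_B=0$ meet exactly at the points $b\in L_\ell$ of the dual plane. The local ring at $b$ modulo $(g_A,g_B)$ has dimension $n_A(b)n_B(b)$ over $\bar F$. Max Noether's theorem \cite[Sec.~5.5]{Fulton} says that a form belongs to $(g_A,g_B)$ if and only if it vanishes in each of these local quotients. Since $g_C(b)=0$, the image of $h_Cg_C$ always lies in the maximal ideal. Thus the requirement $h_Cg_C\in(g_A,g_B)$ imposes at most
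\[
\sum\bigl(n_A(b)n_B(b)-1\bigr)\leq\delta m_A^2+\delta m_B^2\leq2\delta m_C^2
\]
linear conditions on $h_C$. Here we used $uv-1\leq u(u-1)+v(v-1)$. The space of forms of degree $\lfloor2\sqrt\delta\,m_C\rfloor$ has dimension larger than $2\delta m_C^2$. Hence (\ref{eqn:relation}) has a nontrivial solution over $\bar F$, with degrees at most $2\sqrt\delta\,m_C+m_C-m_A\leq\kappa m_C$. As (\ref{eqn:relation}) is a linear system over $F$, it has such a solution over $F$. Since $\kappa m_C<m_A$, none of the three coefficients vanishes, by $(*)$.

For each good block of size three we fix one relation (\ref{eqn:relation}), by a rule that depends only on its three classes.

\step{2} \emph{Cross-ratios over $\mathbb K$.}

A \emph{quadruple} is an ordered block $T=(T_1,T_2,T_3,T_4)$. We normalize cross-ratios so that $(\infty,0,1,a)$ has cross-ratio $a$. The componentwise cross-ratio of $T$ lies in
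\[
R^\circ=\{a\in R: a \text{ and } 1-a \text{ are units}\}.
\]
Two quadruples $T,T'$ are \emph{linked at position $i$} if they have the same cross-ratio, lie on distant label lines, and satisfy $T_i=T'_i$. In each component they are then in perspective. So there is a label $P$, the \emph{center}, such that $\{T_j,T'_j,P\}$ is a block for each $j\neq i$.

A \emph{figure} of rank $r=2$ is a single block of size $4$ or $5$. A \emph{figure} of rank $r=3$ consists of the eight labels of two linked quadruples and their center, with the five blocks just described. A figure is \emph{good} if its blocks are.

Consider a good figure with $N$ labels and largest class size $m$. Any two of its labels lie in one block or in two intersecting blocks. By Step~1, all its class sizes are at least $(1-2\delta)^2m$. Take the $\mathbb K$-vector space with a basis $(e_A)$ indexed by these labels. Let $W$ be its quotient by the \emph{relation vectors} $h_Ae_A+h_Be_B+h_Ce_C$ of all triples contained in a block. Since their coefficients are nonzero, any two vectors of a block span the other vectors of that block in $W$. Thus $W$ is spanned by the vectors of $r$ independent labels. These can be any two labels when $r=2$, and $T_i,T_j,T'_j$ for any $j\neq i$ when $r=3$.

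We claim that $\dim W=r$. Otherwise there are $N-r+1\leq6$ linearly independent relation vectors. Their restrictions to the $N-r$ coordinates outside the $r$ independent labels are dependent. By Cramer's rule, there is a dependency whose nonzero coefficients are, up to sign, minors of order at most $5$. The corresponding combination of relation vectors is nonzero, is supported on the $r$ independent labels, and has polynomial entries of degree at most $6\kappa m$. By (\ref{eqn:constants}), this contradicts $(*)$.

For a good quadruple $T$, the vectors $e_{T_j}$ therefore give four distinct points in the $2$-dimensional space $W$ of $T$. Let $\lambda_T\in\mathbb K\setminus\{0,1\}$ be their cross-ratio. If $T$ lies in a block of a larger good figure, then the natural map from the space of $T$ to the space of that figure has a $2$-dimensional image. It is thus injective, and $\lambda_T$ can be computed in the larger figure. This has two consequences.
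\begin{enumerate}[(C1)]
\item If two linked quadruples $T,T'$ and their center form a good figure, then $\lambda_T=\lambda_{T'}$. Indeed, $T$ and $T'$ span distinct lines in $W$. For each $j\neq i$, the vector $e_P$ is a combination of $e_{T_j}$ and $e_{T'_j}$ with nonzero coefficients. So it lies on neither line, and the two quadruples are in perspective from it.
\item If $\{A,B,C,D,E\}$ is a good block, then $\lambda_{(A,B,C,E)}=\lambda_{(A,B,C,D)}\,\lambda_{(A,B,D,E)}$.
\end{enumerate}
The value $\lambda_T$ depends only on four sets of points of $F^3$. Hence, over all simulations in $F^3$, it ranges over a finite set $\Lambda$.

\step{3} \emph{A random simulation.}

Fix a line at infinity in each $\PG(2,q)$, and call a label \emph{affine} if none of its components is at infinity. Identify the affine plane over $\GF(q)$ with $\GF(q^2)$. Let $G$ be the product, over $q\in\Q$, of the groups of maps $z\mapsto uz+w$ with $u,w\in\GF(q^2)$ and $u\neq0$. This group is solvable, and it acts on $\Pi_3$ by projective transformations in each component.

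The set $\Omega$ of all simulations in $F^3$ is nonempty. It is compact in the product topology, since each instance of (S1) or (S2) involves finitely many classes. The group $G$ acts on $\Omega$ by relabeling. Solvable groups are amenable, so every action of $G$ by homeomorphisms of a compact Hausdorff space has an invariant Radon probability measure \cite{Greenleaf}. By the Krein--Milman theorem, we can choose an extreme such measure $\Pr$ on $\Omega$. Every $G$-invariant element of $L^2(\Omega)$ is then constant, for otherwise one of its level sets would split $\Pr$ into two different invariant measures.

Let $A$ be an affine label on a label line $\ell$. In each component, the stabilizer of $A$ in $G$ is transitive on the lines through $A$. So it moves $\ell$ to $2^{15}$ pairwise distant label lines. By (\ref{eqn:point}) and invariance, $\epsilon(A,\ell)$ has expectation at most $2^{-15}$. Markov's inequality gives
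\begin{equation}
\label{eqn:markov}
\Pr[\epsilon(A,\ell)>\delta]\leq180/2^{15}.
\end{equation}

\step{4} \emph{There is a map $\phi:R^\circ\to\Lambda$ such that $\Pr[\lambda_T=\phi(a)]>2/3$ for every quadruple $T$ of affine labels with cross-ratio $a$.} An event that mentions $\lambda_T$ is understood to include that $T$ is good.

We first show that any two such quadruples $T,T'$ are joined by a chain of four links, at positions $1,2,2,1$, in which all labels and centers are affine. It suffices to work in one plane $\PG(2,q)$, among the quadruples with the given cross-ratio.

Starting from an affine quadruple, choose a new quadruple uniformly among those with the same $i$th point. Each of its other three points is at infinity with probability $1/q$. It lies on the old line with probability $1/(q+1)$. If it does not, then by symmetry the center is uniform among the $q^2$ points off the old line, and is at infinity with probability $1/q$. So we obtain an affine link with probability at least $1-5/q$. Make this move for $i=1$ and then for $i=2$. The outcome is uniform among the quadruples whose second point differs from the original first point. Hence the proportion of all quadruples that can be reached by two affine links is at least
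\[
\left(1-\frac{10}{q}\right)\frac{q^2+q}{q^2+q+1}>\frac12 .
\]
Some quadruple can thus be reached from both $T$ and $T'$, which gives the chain.

The four figures of the chain are good if $5\cdot4+4\cdot9=56$ inequalities $\epsilon(A,\ell)\leq\delta$ hold. By (C1) and (\ref{eqn:markov}),
\begin{equation}
\label{eqn:agree}
\Pr[\lambda_T=\lambda_{T'}]\geq1-56\cdot180/2^{15}>0.69 .
\end{equation}

Let $\mathbf v_T\in L^2(\Omega,\mathbb R^\Lambda)$ be the vector of indicators of the events $\lambda_T=c$, $c\in\Lambda$. Its translates under $G$ are the functions $\mathbf v_{\gamma T}$ with $\gamma\in G$. By (\ref{eqn:agree}), each has inner product at least $0.69$ with $\mathbf v_T$. The same is true of the unique element of least norm in their closed convex hull. That element is invariant, hence constant, and so it equals their common mean $(\Pr[\lambda_T=c])_{c\in\Lambda}$. Thus $\sum_c\Pr[\lambda_T=c]^2\geq0.69$, and some value $c_T$ has probability at least $0.69$. The three events $\lambda_T=c_T$, $\lambda_{T'}=c_{T'}$ and $\lambda_T=\lambda_{T'}$ each have probability above $2/3$, so they intersect. Hence $c_T=c_{T'}$, and we define $\phi(a)$ to be this value.

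\step{5} \emph{Extension to a homomorphism.}

Exchanging the second and third members of a quadruple shows that $\phi(1-a)=1-\phi(a)$. If $a,a',aa'\in R^\circ$, there is a block of five affine labels projectively equivalent to $(\infty,0,1,a,aa')$, since every line has at least six points. For its three quadruples that occur in (C2), the events of Step~4 intersect, and on their intersection the block is good. Therefore $\phi(aa')=\phi(a)\phi(a')$.

We use the following observation twice. Let $\Gamma$ be a product of abelian groups, each of order at least $5$, and let $\Gamma^\circ$ consist of the elements with no zero component. Let $\psi$ map $\Gamma^\circ$ to an abelian group, with $\psi(u+v)=\psi(u)+\psi(v)$ whenever $u,v,u+v\in\Gamma^\circ$. Then
\[
u\mapsto\psi(u+t)-\psi(t),\qquad\text{for any $t$ with } t,\,u+t\in\Gamma^\circ,
\]
is a homomorphism on $\Gamma$ that extends $\psi$. To see that it is well defined, compare two choices $t,t'$ with a third choice $t''$ for which $t''-t$ and $t''-t'$ also lie in $\Gamma^\circ$. Such a $t''$ exists, because only four values are excluded in each component. Additivity follows by choosing $t$ with $t,\,v+t,\,u+v+t\in\Gamma^\circ$.

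First take $\Gamma=R^\times$, so that $\Gamma^\circ=R^\circ$. This extends $\phi$ to a homomorphism $R^\times\to\mathbb K^\times$. If $u$, $v$ and $u+v$ are units, then $a=u/(u+v)$ lies in $R^\circ$, and $\phi(a)+\phi(1-a)=1$ gives $\phi(u)+\phi(v)=\phi(u+v)$. Next take $\Gamma=(R,+)$, so that $\Gamma^\circ=R^\times$. This extends $\phi$ to an additive map $R\to\mathbb K$. The map is multiplicative, because every element of $R$ is a difference of two units.

The values of this ring homomorphism are differences of quotients of elements of $\Lambda$, so its image is a finite subring of $F(X,Y,Z)$. Every element of such a subring is algebraic over $F$, and therefore lies in $F$. \hfill$\blacksquare$

\end{document}
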